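\documentclass[runningheads]{llncs}
\usepackage{amsmath,amssymb}

\newcommand{\sas}{\mathrm{sas}}
\newcommand{\PSPACE}{\textsc{PSPACE}}
\newcommand{\BPP}{\textsc{BPP}}
\newcommand{\PH}{\textsc{PH}}
\newcommand{\NP}{\textsc{NP}}

\begin{document}

\title{The Complexity of Smallest\\Staged Self-Assembly Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Demaine et al.\ and Winslow compared the smallest staged self-assembly system for a labeled string or polyomino with its smallest grammar.
We determine how hard it is to find the smallest system itself.

For polyominoes with $n$ cells, we show that the problem is \PSPACE-complete under randomized Turing reductions, and remains \PSPACE-hard to approximate within $n^{1-\varepsilon}$ for every $\varepsilon>0$.
This holds at every fixed temperature, even for two-label squares or for unlabeled shapes, while a factor of $n$ is trivial.
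For strings, we show that the smallest grammar is at most an $O(\sqrt{n/\log n})$-factor larger than the smallest system.
This improves the previous bound of $O((n/\log n)^{2/3})$ and matches the known lower bound.
\end{abstract}

\section{Introduction}

In Winfree's \emph{abstract tile assembly model (aTAM)}~\cite{Winfree}, unit squares with glues on their sides attach one at a time to a growing seed.
A tile system is a program for the shape it builds, and a basic design task is to find the shortest such program.
In the aTAM this task is \NP-complete if the final assembly must be unique~\cite{Adleman}, and $\Sigma_2^p$-complete if only its shape must be unique~\cite{Bryans}.
If the shape may be scaled freely, the optimum is governed by Kolmogorov complexity~\cite{SW}, at a scale that grows with the running time of a program for the shape.

The \emph{staged assembly model} of Demaine et al.~\cite{Staged} lets large assemblies attach to each other, and lets the products of one mixing serve as the inputs of others.
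Its worst-case efficiency for squares and freely scaled shapes is well understood~\cite{Chalk}.
Less is known about the \emph{smallest SAS problem}: given a labeled polyomino, find the smallest staged assembly system (SAS) that produces it.

Demaine, Eisenstat, Ishaque, and Winslow~\cite{OneD} studied this problem for strings.
When each mixing has one product, they showed that it is \NP-hard and equivalent, up to constant factors, to the smallest grammar problem.
For general systems, they placed the worst-case ratio of grammar size over system size (the \emph{separation}) between $\Omega(\sqrt{n/\log n})$ and $O((n/\log n)^{2/3})$.
Winslow~\cite{Winslow} then showed that for labeled squares the separation is $\Omega(n/\log^3 n)$.
This rules out grammars as a way to approximate two-dimensional systems, but leaves the complexity of the problem open.
We know of no earlier hardness result for it beyond \NP, or for more than a constant factor.

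More is known about verification.
Schweller, Winslow, and Wylie~\cite{SWW} proved that checking whether a given staged system has a given unique product is $\Pi_2^p$-hard and in \PSPACE, and Caballero et al.~\cite{Covert} proved it \PSPACE-complete.
These results do not carry over to minimization.
The system in such a reduction computes one hard bit, and a smaller system can have that bit built in.

In this paper we settle the complexity of the smallest SAS problem, up to the use of randomness in the reduction.
We first show that a polyomino whose cells are computable in space $s$ can be assembled at a scale polynomial in $s$, by a system whose size is proportional to the area of \emph{one} scaled cell (Sect.~\ref{sec:upper}).
We use this to prove that distinguishing polyominoes with systems of size $n^{\varepsilon}$ from those requiring size $n^{1-\varepsilon}$ is \PSPACE-hard under randomized Turing reductions (Sect.~\ref{sec:hard}).
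It follows that, unless $\PSPACE=\PH$, limiting the number of stages or allowing only one product per mixing can increase system size by a factor of $n^{1-\varepsilon}$.
Finally, we close the one-dimensional gap by proving that the separation is $\Theta(\sqrt{n/\log n})$ (Sect.~\ref{sec:oned}).

The starting point is the idea behind Winslow's separation.
His \emph{block counter} forms exponentially many blocks at once from single-bit pieces, following~\cite{Staged}, and the blocks find their places using addresses written in their geometry.
There, each block displays its own address.
Here, each block displays a \PSPACE-computable function of its address.
We express negation by test assemblies that fail to attach, and merge unwanted products by filling them with single tiles; both devices come from~\cite{SWW}, and iterating such tests is the approach of~\cite{Covert}.
Deriving hardness of minimization from pseudorandomness follows Kabanets and Cai~\cite{KC} and Allender et al.~\cite{ABKMR}.
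The one-dimensional bound applies Winslow's \emph{minimal spanner} argument to systems instead of grammars.

\section{Staged Self-Assembly}
\label{sec:model}

Fix a \emph{temperature} $\tau\geq1$.
A \emph{tile} is an unrotatable unit square with a \emph{label} and a \emph{glue} on each side.
Each glue has a \emph{strength} in $\{0,\dots,\tau\}$.
Abutting sides with the same glue bond with that strength, and different glues do not interact.
An \emph{assembly} is a finite placement of tiles on $\mathbb{Z}^2$, taken up to translation, in which the bonds across every cut have total strength at least $\tau$.
Two assemblies \emph{attach} if they have disjoint placements whose union is an assembly.
Forgetting the glues of an assembly gives its \emph{label polyomino}.

A \emph{staged assembly system (SAS)} is given by a directed acyclic \emph{mix graph}.
A vertex with no incoming edges is a \emph{leaf} and has a single tile as its \emph{product}.
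Every other vertex is a \emph{bin}, whose \emph{inputs} are the products of its in-neighbors.
The \emph{assemblies of a bin} are obtained by closing its inputs under attachment, and its \emph{products} are those of its assemblies that attach to none of its assemblies.
As is standard~\cite{Chalk,SWW}, every assembly of a bin must be contained in one of its products.
This is automatic when the bin has finitely many assemblies, as all bins built below do.

One bin is the \emph{output}, and we assume that it is reachable from every vertex.
The system \emph{produces} a labeled polyomino $P$ if the output has exactly one product and its label polyomino is $P$.
In that case every assembly of every bin is contained in this product.

As in~\cite{Winslow}, the \emph{size} of a system is the number of edges in its mix graph, and a system is \emph{singular} (an \emph{SSAS}) if every bin has one product.
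The \emph{depth} of a system is the length of a longest path in its mix graph.
We write $\sas(P)$ for the size of the smallest system producing $P$, and $P^c$ for the polyomino obtained by replacing each cell of $P$ with a $c\times c$ square of the same label.
Hidden constants may depend on $\tau$ and on the number of labels.

Call two sets of cells \emph{adjacent} if a cell of one shares a side with a cell of the other.
An \emph{addressed tile set} for a finite labeled set $\Omega\subset\mathbb{Z}^2$ has one tile for each cell, carrying the label of that cell.
Each pair of adjacent cells of $\Omega$ has its own glue of strength $\tau$, and the remaining sides bond to no tile of the set.

\begin{lemma}
\label{lem:addressed}
The assemblies of an addressed tile set for $\Omega$ correspond to the connected subsets of $\Omega$, and two of them attach exactly when the subsets are disjoint and adjacent.
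Each connected $X\subseteq\Omega$ is the only product of a bin with $|X|$ incoming edges.
In particular, $\sas(P)\leq|P|$.
\end{lemma}

\begin{proof}
A bond forces two tiles into the relative position of their cells, and a single bond has strength $\tau$.
This gives the first statement.
If the tiles of $X$ are mixed, then every connected proper subset of $X$ accepts another tile, so $X$ is the only product.
\qed
\end{proof}

\begin{lemma}[\cite{Winslow}]
\label{lem:count}
For $t\geq2$, at most $2^{O(t\log t)}$ polyominoes over a fixed set of labels have $\sas(P)\leq t$.
\end{lemma}

\begin{proof}
Such a system has $O(t)$ vertices, edges, tiles, and glues, and each can be specified with $O(\log t)$ bits.
\qed
\end{proof}

\section{Polyomino Descriptions}
\label{sec:desc}

A \emph{quantified circuit} is an expression $F(a)=Q_1w_1\cdots Q_ew_e\,C(a,w)$, where each $Q_i$ is $\exists$ or $\forall$, the variables are Boolean, and $C$ is a circuit of two-input NAND gates.
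Its \emph{size} is the number of variables and gates.
A predicate decided by a fixed Turing machine in space $S$, counting the input, has quantified circuits of size $O(S^2)$~\cite{SM}.

For a cell $p\in\{0,\dots,2^h-1\}^2$, let $\langle p\rangle$ be its $2h$-bit binary encoding.
A polyomino $P$ inside this square has a \emph{description of size $s$} if, for each label, the encodings of the cells with that label are the strings accepted by a quantified circuit of size at most $s$.
Note that $2h\leq s$.

We convert quantified circuits into a form suited to mixing.
A nonempty relation $\rho\subseteq\{0,1\}^m\times\{0,1\}^m$ is \emph{local} if, for some index $i$, it consists of the pairs $(x,y)$ that agree outside coordinates $i,i+1$ and satisfy some condition on $x_i,x_{i+1},y_i,y_{i+1}$.
A \emph{program} of width $m$ and length $d$ is a sequence $\rho_1,\dots,\rho_d$ of local relations.
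It defines sets $L_0=\varnothing$ and
\begin{equation}
\label{eq:step}
L_j=\{\,y : (x,y)\in\rho_j\text{ for some }x\notin L_{j-1}\,\}.
\end{equation}

\begin{lemma}
\label{lem:program}
Let $F$ be a quantified circuit of size $s\leq m$, with its free variables assigned to distinct coordinates of $\{0,1\}^m$.
There is a program of width $m$ and length $d=O(sm)$ such that $L_d$ is the set of strings whose assigned coordinates satisfy $F$.
\end{lemma}

\begin{proof}
A step using the identity relation complements the current set.
So one step gives $\{0,1\}^m$, and two steps replace the current set by its image under any local relation.
In particular, we can swap neighboring coordinates, overwrite a coordinate with a function of itself and a neighbor, require a coordinate to be~$1$, or \emph{free} a coordinate by replacing it with an arbitrary bit.

Give each quantified variable and each gate its own coordinate, and start from $\{0,1\}^m$.
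Process the gates in topological order.
For each gate, copy its first input into its coordinate, and then overwrite that coordinate by its NAND with the second input.
Moving the inputs next to the gate and back takes $O(m)$ swaps.
Then require the output gate to be $1$ and free all gate coordinates.
The current set now consists of the strings with $C(a,w)=1$.

Finally, process the quantifiers from the innermost outward.
For $\exists w_i$, free $w_i$.
For $\forall w_i$, complement, free $w_i$, and complement again.
\qed
\end{proof}

\section{SAS Size Upper Bound}
\label{sec:upper}

Here we show that a polyomino with a short description has a small system at a small scale, however many cells it has.
The system evaluates a program on all strings at once, using one concentric \emph{ring} per step.
It then turns each string of $L_d$ into a square \emph{block}, and the blocks arrange themselves into the polyomino.

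In Sects.~\ref{sec:rings} and~\ref{sec:blocks} we fix an even integer $c$ and a program of width $m=4\mu$ and length $d\geq2$.
Let $R=c/2-1$ and $r_j=R-4(d+1-j)$ for $0\leq j\leq d+1$, and assume that $r_0\geq4\mu+8$.
Thus $d$ and $m$ are $O(c)$.
All tiles come from one addressed tile set whose cells include $[-R,R]^2$.
By Lemma~\ref{lem:addressed}, we may treat assemblies as sets of cells.

\subsection{Rings}
\label{sec:rings}

The \emph{radius} of a cell $(u,v)$ is $\max(|u|,|v|)$.
The \emph{lane} with offset $o$ on the north, east, south, or west side consists of the cells $(o,r)$, $(r,o)$, $(o,-r)$, or $(-r,o)$, respectively, for $r>r_0$.
Each side has $\mu$ \emph{slots}.
The $k$th slot of a side consists of a \emph{$0$-lane} with offset $4k$ and a \emph{$1$-lane} with offset $4k+2$.
Distinct lanes are disjoint and not adjacent.

Each \emph{level} $j=1,\dots,d+1$ has three kinds of parts (see Figure~\ref{fig:rings}).

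\begin{enumerate}
\item The \emph{arc} $A_j$ consists of the cells of radius $r_j$ other than $(u,r_j)$ for $-6\leq u\leq-1$.
It is a path running clockwise from $(0,r_j)$ to $(-7,r_j)$.
Number all slots $1,\dots,m$ in the order that the arcs meet them.
Cut each arc into $m$ subpaths called \emph{segments}, the $i$th meeting both lanes of slot $i$.

\item The \emph{head} $H_j$ is a column joined to one end of the arc.
If $d+1-j$ is even, it consists of the cells $(-3,v)$ with $|v-r_j|\leq4$ and $v\leq R$, together with $(-2,r_j)$ and $(-1,r_j)$.
Otherwise it consists of the cells $(-4,v)$ with $|v-r_j|\leq4$, together with $(-5,r_j)$ and $(-6,r_j)$.

\item The \emph{inner tooth} in a lane is its pair of cells of radii $r_j-1$ and $r_j-2$.
For $j\leq d$, the \emph{outer tooth} in a lane is its pair of cells of radii $r_j+1$ and $r_j+2$.
At level $d+1$, the outer tooth is just the cell of radius $R+1$.
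\end{enumerate}

For $j\leq d$ and $(x,y)\in\rho_j$, the \emph{$j$-ring with inner key $x$ and outer key $y$} consists of $A_j$, $H_j$, and two teeth in each slot $i$: the inner tooth in the $(1-x_i)$-lane and the outer tooth in the $y_i$-lane.

\begin{figure}[ht]
\centering
\begin{minipage}{0.34\textwidth}
\begin{verbatim}
bbbbba..bbbbbbbbbbbb
....ba........b.b...
....ba......a.b.b.a.
....ba......a.....a.
aa..baaaaaaaaaaaaaaa
\end{verbatim}
\end{minipage}
\caption{A $j$-ring (\texttt{a}) and a $(j+1)$-ring (\texttt{b}) in the window $-8\leq u\leq11$, $r_j\leq v\leq r_{j+1}$.
The outer key of \texttt{a} and the inner key of \texttt{b} both begin with $01$.
The rings touch only along their heads.}
\label{fig:rings}
\end{figure}

\begin{lemma}
\label{lem:geometry}
Let $1\leq j<j'\leq d+1$.
\begin{enumerate}
\item[(a)] The heads $H_j$ and $H_{j'}$ are disjoint and adjacent if $j'=j+1$, overlap if $j'=j+2$, and otherwise are disjoint and not adjacent.
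\item[(b)] Any other part of level $j$ and part of level $j'$ are disjoint and not adjacent, except that an outer tooth of level $j$ overlaps the inner tooth of level $j+1$ in the same lane.
\end{enumerate}
\end{lemma}

\begin{proof}
Consecutive heads lie in the opposite half-planes $u\geq-3$ and $u\leq-4$, and their columns run side by side.
The heads $H_j$ and $H_{j+2}$ share the cell of their column at height $r_{j+1}$.
If $j'\geq j+3$, then the heights of their cells differ by at least $4$.
This proves (a).

The column of a head is at distance at least $3$ from every arc and lane.
The other two cells of $H_j$ have radius $r_j$ and are not adjacent to any lane, so they avoid the arcs and teeth of other levels.
Arcs and teeth of level $j$ have radii within $2$ of $r_j$, and the radii of adjacent cells differ by at most $1$.
So the only remaining contact is between an outer tooth of level $j$ and an inner tooth of level $j+1$.
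These must lie in the same lane, where both contain the cell of radius $r_j+2$.
\qed
\end{proof}

In particular, a $j$-ring and a $(j+1)$-ring attach exactly when the outer key of the first equals the inner key of the second.
No other two rings attach.

\begin{lemma}
\label{lem:allrings}
For each $j\leq d$, there is a system of size $O(c)$ with a bin whose products are exactly the $j$-rings.
\end{lemma}

\begin{proof}
Let $i,i+1$ be the coordinates on which $\rho_j$ acts, and merge segments $i$ and $i+1$.
For the merged segment, make one \emph{piece} for each allowed value of $(x_i,x_{i+1},y_i,y_{i+1})$, consisting of the segment and the corresponding teeth.
For every other segment $i'$, make one piece for each value of $x_{i'}=y_{i'}$.
The head is one more piece.
Each cell lies in $O(1)$ pieces, so by Lemma~\ref{lem:addressed} the pieces can be made in separate bins with total size $O(c)$.

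Now mix all the pieces.
Pieces for the same segment overlap, and all other pairs of pieces are disjoint.
An assembly that lacks the head or a segment lacks one adjacent to it, and so can grow.
Hence the products are the unions of the head with one piece per segment, and these are the $j$-rings.
\qed
\end{proof}

The next lemma carries out~\eqref{eq:step}.
A ring stays unattached exactly when its inner key is missing from the previous set.
Once it does attach, the head below it prevents all further growth.

\begin{lemma}
\label{lem:evaluate}
There is a system of size $O(c^2)$ with a bin whose products are of two kinds:
\begin{enumerate}
\item \emph{free rings}, which are single $d$-rings whose outer keys form exactly the set $L_d$;
\item \emph{waste}, each of which is a union of rings that either includes a $(d-1)$-ring or uses only levels below $d-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
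Let bin $B_1$ receive all $1$-rings.
For $1<j\leq d$, let bin $B_j$ receive all $j$-rings and the products of $B_{j-1}$.
The total size is $O(dc)=O(c^2)$.

Every assembly of $B_j$ is a connected union of disjoint rings.
These rings have distinct levels, and only consecutive levels are adjacent.
Three or more rings would therefore include two whose levels differ by $2$, and these overlap.
So every assembly is a single ring or a pair of rings with consecutive levels, and a pair attaches to nothing.

We claim that the single $j$-rings among the products of $B_j$ have $L_j$ as their set of outer keys.
A single $j$-ring can attach in $B_j$ only to a single $(j-1)$-ring, which must be a product of $B_{j-1}$.
By induction, it is therefore a product exactly when its inner key is not in $L_{j-1}$.
For $j=1$ this holds because $L_0=\varnothing$.
The claim now follows from~\eqref{eq:step}.

Finally, a product of $B_d$ that contains a $d$-ring is either that ring alone or a pair with a $(d-1)$-ring.
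\qed
\end{proof}

\subsection{Blocks}
\label{sec:blocks}

Waste cannot be discarded, so it must become part of the final product.
We first copy the outer key of each free ring to the boundary, and then grow every waste assembly into a copy of one legitimate block.

Let the \emph{core} $K\supseteq[-R,R]^2$ be a connected set of $O(c^2)$ cells.
Let the \emph{seam} $Z$ be a set of lane cells of radius $R+1$, disjoint from $K$.
We use an addressed tile set for $K\cup Z$.
For $y\in\{0,1\}^m$, let $Z(y)$ be the set of cells of $Z$ that lie in the $y_i$-lane of slot $i$ for some $i$.

\begin{lemma}
\label{lem:blocks}
If $L_d\neq\varnothing$, then there is a system of size $O(c^2)$ with a bin whose products are exactly the sets $K\cup Z(y)$ for $y\in L_d$.
\end{lemma}

\begin{proof}
\textsc{Copying the key}.
For a slot $i$ and a bit $b$, let the piece $J_{i,b}$ consist of segment $i$ of $A_{d+1}$, the inner tooth of level $d+1$ in the $(1-b)$-lane of slot $i$, and the cell of $Z$ in the $b$-lane of slot $i$ if there is one.
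Starting from the bin of Lemma~\ref{lem:evaluate}, carry out $m+1$ mixings in sequence.
Mixing $0$ adds $H_{d+1}$.
Mixing $i\geq1$ adds $J_{i,b}$ for each $b$ such that some $y\in L_d$ has $y_i=b$.

Call an assembly \emph{$i$-active} if it is the union of a free ring with outer key $y$, the head $H_{d+1}$, and $J_{1,y_1},\dots,J_{i,y_i}$.
We claim that the products of mixing $i$ are the waste and the $i$-active assemblies.

First, nothing attaches to waste.
Other waste and free rings do not, since they are products of the same bin.
By Lemma~\ref{lem:geometry}(a), the head $H_{d+1}$ overlaps every $(d-1)$-ring, and it is not adjacent to any ring of lower level.
By Lemma~\ref{lem:geometry}(b), a piece $J_{i,b}$ overlaps every ring adjacent to it.
A union of free rings and these pieces could attach to waste only if one of its members did.

Next, any two assemblies containing free rings overlap, as do $J_{i,0}$ and $J_{i,1}$.
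The head $H_{d+1}$ attaches to every free ring.
The piece $J_{i,b}$ is adjacent to every $(i-1)$-active assembly, through the previous segment or the head, and is disjoint from it exactly when $y_i=b$.
So in each mixing, every assembly containing a free ring is extended once, in exactly one way.
Every added piece attaches to at least one such assembly and so is not a product.
This proves the claim.

\textsc{Absorbing the waste}.
Choose any $y^*\in L_d$.
In one last bin, mix the products of mixing $m$, the assembly $A_{d+1}\cup Z(y^*)$, and the single tiles of all cells in $K\setminus A_{d+1}$.
Each input is one of two types.
Either it avoids both $A_{d+1}$ and $Z$, or it contains $A_{d+1}$ and meets $Z$ in $Z(y)$ for some $y\in L_d$.
An assembly includes at most one input of the second type, so every assembly of the bin is also one of these two types.

Let $X$ be a product, and suppose that a cell $p\in K\setminus X$ is adjacent to $X$.
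If $p\notin A_{d+1}$, then the tile of $p$ attaches to $X$.
If $p\in A_{d+1}$, then $X$ is of the first type and $A_{d+1}\cup Z(y^*)$ attaches to it.
Both are impossible.
Since $X$ meets the connected set $K$, it contains $K$, and so $X=K\cup Z(y)$ for some $y\in L_d$.

Conversely, each such set grows from an $m$-active assembly by adding single tiles.
It is a product because every assembly of the bin meets $K$.
The pieces and mixings added here have total size $O(c^2)$.
\qed
\end{proof}

\subsection{Polyominoes}

It remains to choose keys that act as addresses.
A block keeps half of the seam cells on its east and north sides, and its neighbors supply the other half.

\begin{theorem}
\label{thm:upper}
For every finite set of labels there is a constant $C$ with the following property.
If a polyomino $P$ has a description of size $s$, then $\sas(P^c)\leq Cc^2$ for every even $c\geq Cs^2$.
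\end{theorem}

\begin{proof}
\textsc{Classes}.
The \emph{class} of a cell $p=(p_1,p_2)$ of $P$ records its label, its parity $\pi=(p_1+p_2)\bmod2$, which of its four neighbors belong to $P$, and their labels.
There are $O(1)$ classes.
We build the blocks of each nonempty class separately.

Give $p$ four \emph{addresses} of $2h$ bits each.
Its east and north addresses are both $\langle p\rangle$.
Its west and south addresses are the bitwise complements of $\langle p-(1,0)\rangle$ and $\langle p-(0,1)\rangle$, with coordinates taken modulo $2^h$.

The quadruples of addresses of the cells in a class are accepted by a quantified circuit of size $s'=O(s)$.
Indeed, this set is a Boolean combination of $O(1)$ copies of the circuits describing $P$ and of arithmetic tests with $O(h)$ gates, and quantifiers over fresh variables can be moved to the front.

Let $\mu=2h+s'$, and assign bit $k$ of each address to the $k$th slot of the corresponding side.
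Lemma~\ref{lem:program} gives a program of length $O(s^2)$ for this circuit.
The assumption $r_0\geq4\mu+8$ holds when $C$ is large enough.

\textsc{Cores and seams}.
Let $T=[-R,R+1]^2$, a square of side $c$.
On each side where the class has a neighbor, put into $Z$ the cells of radius $R+1$ in both lanes of the first $2h$ slots.
The east and north cells of $Z$ lie in $T$.
The west cells lie in the last column of $T-(c,0)$, and the south cells lie in the top row of $T-(0,c)$.
The core $K=T\setminus Z$ is connected and contains $[-R,R]^2$.
Give the cells of $T$ the label of the class, and give the west and south cells of $Z$ the labels of the west and south neighbors.

Use an addressed tile set for $K\cup Z$, with different glues for different classes.
On each side where the class has a neighbor, add one \emph{link glue} of strength $\tau$.
The link glues are shared by all classes and are placed as follows:
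\begin{center}
\begin{tabular}{ll@{\qquad}ll}
east side of $(R+1,0)$: & $\mathsf{h}_{\pi}$, & west side of $(-R,0)$: & $\mathsf{h}_{1-\pi}$,\\
north side of $(0,R+1)$: & $\mathsf{v}_{\pi}$, & south side of $(0,-R)$: & $\mathsf{v}_{1-\pi}$.
\end{tabular}
\end{center}
These glues form no bonds within a class, so Lemma~\ref{lem:blocks} applies.
It gives a bin whose products are the \emph{blocks} of the cells in the class.
The block of $p$ consists of $K$ and the seam cells selected by the addresses of $p$.

\textsc{The final mixing}.
Mix the blocks of all classes in the output bin.
The system has size $O(c^2)$.

Consider placing the block of each cell $p$ at offset $cp$.
If $p$ and $p+(1,0)$ both lie in $P$, then their addresses on the shared side are complementary.
So each seam cell there is covered exactly once, and it has the label of $p$.
The two blocks have opposite parities, so their link glues bond.
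The same holds for vertical neighbors.
Hence the placed blocks form an assembly $W$ with label polyomino $P^c$.

Two disjoint blocks can bond only by link glues, since any other bond would make their cores coincide.
Suppose that the east link glue of the block of $p$ bonds to the block of $p'$.
Then the second block lies at offset $(c,0)$ from the first, and both have seam cells on the shared side.
They are disjoint only if the two addresses there are complementary, that is, only if $p'=p+(1,0)$.
Vertical bonds are symmetric.

So every assembly of the output bin consists of the blocks of a connected subset of $P$, placed as in $W$.
If the subset is proper, then the block of a neighboring cell attaches.
Thus $W$ is the only product.
\qed
\end{proof}

\section{Smallest SAS Hardness}
\label{sec:hard}

In this section $n$ denotes the number of cells in the input polyomino.
We begin with containment, by the same kind of recursion used for verification in~\cite{SWW}.

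\begin{lemma}
\label{lem:member}
Deciding whether a polyomino $P$ is produced by a system of size at most $t$ is in \PSPACE.
The problem is in \PH{} when restricted to SSASs, or to systems of depth at most a constant $k$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:addressed} we may assume $t\leq n$ and guess the system.
Call a bin \emph{small} if all of its assemblies have at most $n$ tiles.
If the system produces $P$, then all bins are small.
Conversely, a small bin has finitely many assemblies, so each is contained in a product.

Suppose that the bins preceding a bin $B$ are small.
Then the following hold.
\begin{enumerate}
\item An assembly belongs to $B$ exactly when it can be split recursively into inputs of $B$. Such a splitting has polynomial size.
\item The bin $B$ is small exactly when it has no assembly with between $n+1$ and $2n$ tiles.
\item If $B$ is small, then an assembly of $B$ is a product exactly when no assembly of $B$ with at most $n$ tiles attaches to it.
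\end{enumerate}
Each condition uses $O(1)$ alternations of quantifiers over polynomial-length strings, given tests for the products of the in-neighbors.
The same is true of the condition that the output has one product, with label polyomino $P$.

The recursion has depth at most $n$ and so runs in polynomial space.
For depth $k$ it has $O(k)$ alternations.
For an SSAS we also guess the product of every bin, and then no recursion is needed.
\qed
\end{proof}

The hardness proof uses one known result.
It is the generator of Impagliazzo and Wigderson~\cite{IW}, applied to the downward self-reducible and self-correctable \PSPACE-complete function of Trevisan and Vadhan~\cite{TV}.
Allender et al.~\cite{ABKMR} use it in this way for space-bounded Kolmogorov complexity.

\begin{lemma}[\cite{IW,TV,ABKMR}]
\label{lem:prg}
For every rational $\delta\in(0,1)$ there are functions $G_N:\{0,1\}^{\lceil N^\delta\rceil}\to\{0,1\}^N$ with the following properties.
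\begin{enumerate}
\item One Turing machine computes bit $i$ of $G_N(\sigma)$ from $(N,\sigma,i)$ in space $O(N^\delta)$.
\item If a language $D$, for all large $N$, contains at least half of $\{0,1\}^N$ and no output of $G_N$, then $\PSPACE\subseteq\BPP^D$.
\end{enumerate}
\end{lemma}

\begin{theorem}
\label{thm:gap}
Fix $\tau\geq1$ and $0<\varepsilon<1/2$.
Let $E$ be any oracle that accepts $P$ when $\sas(P)\leq n^\varepsilon$ and rejects $P$ when $\sas(P)\geq n^{1-\varepsilon}$.
Then $\PSPACE\subseteq\BPP^E$.
This holds even if $E$ is correct only on squares with two labels, or only on hole-free polyominoes with one label.
\end{theorem}

\begin{proof}
\textsc{The instances}.
Given $w\in\{0,1\}^N$, let $q=\lceil\sqrt N\rceil$ and pad $w$ with zeros to a $q\times q$ array $(w_{ij})$, indexed from $0$.
In the two-label case, let $P_w$ be this array.
In the one-label case, let $P_w$ be the comb consisting of the cells $(u,0)$ for $0\leq u<3q$, the cells $(3i,j+1)$ for all $i,j$, and the cells $(3i+1,j+1)$ with $w_{ij}=1$.
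In both cases $P_w$ is connected and hole-free, has $\Theta(N)$ cells, and determines $w$ once $N$ is known.

Fix a rational $0<\delta<\varepsilon/10$ and let $c=2\lceil N^{5\delta}\rceil$.
The polyomino $P_w^c$ can be computed from $w$ in polynomial time and has $n=\Theta(N^{1+10\delta})$ cells.
Let $D$ be the set of strings $w$ for which $E$ rejects $P_w^c$.

\textsc{Pseudorandom strings}.
Let $w=G_N(\sigma)$.
Given $N$ and $\sigma$, the presence and label of a cell of $P_w$ can be computed in space $O(N^\delta)$.
Hard-wiring $N$ and $\sigma$ gives a description of $P_w$ of size $s=O(N^{2\delta})$.
For large $N$ we have $c\geq Cs^2$, and Theorem~\ref{thm:upper} gives
\[
\sas(P_w^c)=O(N^{10\delta})\leq n^\varepsilon.
\]
So $w\notin D$.

\textsc{Random strings}.
By Lemma~\ref{lem:count}, only $2^{O(N/\log N)}$ strings $w$ satisfy $\sas(P_w^c)<N/\log^2N$.
Since $(1+10\delta)(1-\varepsilon)<1$, we have $N/\log^2N\geq n^{1-\varepsilon}$ for large $N$.
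So $D$ contains at least half of $\{0,1\}^N$.

Lemma~\ref{lem:prg} now gives $\PSPACE\subseteq\BPP^D\subseteq\BPP^E$.
\qed
\end{proof}

\begin{corollary}
\label{cor:main}
At every fixed temperature, the smallest SAS problem is \PSPACE-complete under randomized polynomial-time Turing reductions.
For every $\varepsilon>0$, approximating $\sas(P)$ within a factor of $n^{1-\varepsilon}$ is \PSPACE-hard under the same reductions.
In particular, no polynomial-time algorithm achieves this factor unless $\PSPACE=\BPP$.
\end{corollary}

\begin{proof}
Containment is Lemma~\ref{lem:member}.
We may assume that $\varepsilon<1$ is rational.
Given an estimate between $\sas(P)$ and $n^{1-\varepsilon}\sas(P)$, accept if it is less than $n^{1-\varepsilon/3}$.
For $n\geq2$ this is an oracle as in Theorem~\ref{thm:gap}, with parameter $\varepsilon/3$.
\qed
\end{proof}

The exponent is optimal, since Lemma~\ref{lem:addressed} gives an $n$-approximation.
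The theorem also separates general systems from restricted ones.

\begin{corollary}
Suppose that $\PSPACE\neq\PH$, and fix $\varepsilon>0$ and $k$.
Then infinitely many two-label squares have $\sas(P)\leq n^\varepsilon$, while every SSAS and every system of depth at most $k$ producing them has size at least $n^{1-\varepsilon}$.
\end{corollary}

\begin{proof}
We may assume that $\varepsilon<1/2$ is rational.
Let $E$ accept the squares produced by a system of either restricted kind with size less than $n^{1-\varepsilon}$.
Then $E\in\PH$ by Lemma~\ref{lem:member}, and $E$ rejects whenever $\sas(P)\geq n^{1-\varepsilon}$.
If the statement fails, then a finite change makes $E$ an oracle as in Theorem~\ref{thm:gap}.
This gives $\PSPACE\subseteq\BPP^{\PH}\subseteq\PH$.
\qed
\end{proof}

\section{CFG over SAS Separation in One Dimension}
\label{sec:oned}

The hardness result needs room for geometry, and strings behave differently.
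We identify a string $w$ of length $n$ with a horizontal labeled polyomino.
Let $g(w)$ be the smallest total right-hand side length of a context-free grammar (CFG) deriving only $w$.
Demaine et al.~\cite{OneD} constructed binary strings with $g(w)/\sas(w)=\Omega(\sqrt{n/\log n})$.
We prove a matching upper bound.

A \emph{cut} of $w$ is a boundary between two consecutive symbols.
In the terminology of Kempa and Prezza~\cite{KP}, the next lemma says that a small system gives a small \emph{string attractor}.

\begin{lemma}
\label{lem:cuts}
If a system of size $t$ produces $w$, then there is a set of at most $t^2$ cuts such that every substring of $w$ of length at least $2$ has an occurrence crossing one of them.
\end{lemma}

\begin{proof}
Every assembly $X$ of every bin is a horizontal line of at most $n$ tiles.
Write $\ell(X)$ for its label string.

\textsc{Completions}.
For each bin $B$, fix a path from $B$ to the output.
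Given an assembly $X$ of $B$, do the following in each bin of the path in turn.
Extend the west end for as long as possible, each time using the first assembly of that bin, in a fixed order, that attaches there.
Then do the same at the east end.
The result is a product of that bin and hence an input of the next.

The extensions at one end depend only on the glue at that end, and they leave the glue at the other end unchanged.
So there are strings $\alpha_B(a)$ and $\beta_B(b)$ such that every assembly $X$ of $B$ with west glue $a$ and east glue $b$ satisfies
\begin{equation}
\label{eq:context}
w=\alpha_B(a)\,\ell(X)\,\beta_B(b).
\end{equation}

Suppose that $X$ and $Y$ attach in $B$ to form $XY$, where $X$ has east glue $b$.
Apply~\eqref{eq:context} to both $X$ and $XY$, which have the same west glue.
It follows that $\ell(X)\ell(Y)$ occurs in $w$ with its junction after position $n-|\beta_B(b)|$.
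This cut depends only on $B$ and $b$.
There are at most $t$ bins and at most $t$ east glues, so there are at most $t^2$ such cuts.

\textsc{Minimal spanners}.
Let $u$ be a substring of $w$ with $|u|\geq2$.
Among all assemblies of all bins whose label strings contain $u$, take one with the fewest tiles.
It is not a single tile, so it was formed as $XY$ in some bin.
Neither $\ell(X)$ nor $\ell(Y)$ contains $u$.
Hence $u$ crosses their junction, and so it has an occurrence in $w$ crossing the corresponding cut.
\qed
\end{proof}

\begin{theorem}
For strings over any fixed alphabet with at least two labels, the separation of CFGs over SASs is $\Theta(\sqrt{n/\log n})$.
\end{theorem}

\begin{proof}
The lower bound is from~\cite{OneD}.
For the upper bound, let $t=\sas(w)$, let $\sigma$ be the alphabet size, and let $\lambda=\lfloor\frac13\log_\sigma n\rfloor$, where we may assume that $n$ is large.
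We build a grammar of size $O(t\sqrt{n/\lambda})$.

First create a non-terminal for every string of length at most $\lambda$, using total size $O(n^{1/3})$.
Call these strings \emph{short}.
If $t>\sqrt{n/\lambda}$, then writing $w$ as $\lceil n/\lambda\rceil$ short strings is enough.

Otherwise let $q=\lceil\sqrt{n/\lambda}/t\rceil$.
For each cut from Lemma~\ref{lem:cuts} and each $i\leq q$, create non-terminals for the $i\lambda$ symbols before the cut and the $i\lambda$ symbols after it, when they exist.
Each extends the previous one by a short string, so their total size is $O(t^2q)=O(t\sqrt{n/\lambda})$.

Now split $w$ into $\lceil n/(q\lambda)\rceil=O(t\sqrt{n/\lambda})$ substrings of length at most $q\lambda$.
Each is a single symbol or has an occurrence crossing one of the cuts.
In the latter case it is a concatenation of at most four non-terminals: a short string, one ending at the cut, one starting at the cut, and another short string.
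A start rule listing these concatenations completes the grammar.
\qed
\end{proof}

Grammars can be approximated within $O(\log n)$~\cite{Charikar} and converted to systems with constant overhead~\cite{OneD}.
So for strings over a fixed alphabet, the smallest SAS problem has a polynomial-time $O(\sqrt{n\log n})$-approximation.

\section{Conclusion}

In one dimension, grammars approximate staged systems to within $\Theta(\sqrt{n/\log n})$.
In two dimensions, no polynomial-time method achieves a factor of $n^{1-\varepsilon}$ unless $\PSPACE=\BPP$.
Our reduction is randomized and adaptive, and we have not shown that the exact problem is \PSPACE-hard under deterministic many-one reductions.
The systems of Theorem~\ref{thm:upper} also use a number of glues that grows with the scale, and we leave open the complexity of the problem for a constant number of glues.

\end{document}
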